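\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The centroid inequality for polygons]{The Busemann--Petty centroid inequality for polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Busemann--Petty centroid inequality says that origin-centered ellipses have the smallest centroid body among planar convex bodies of given area. We solve the corresponding problem for polygons with at most $N$ vertices, for every even $N$: the only minimizers are the affinely regular $N$-gons centered at the origin. Nothing is assumed about the symmetry or the position of the polygon. For every $N\geq3$, we also prove a sharp inequality for the integral of a support function over an $N$-gon whose centroid is the origin. For odd $N$ the best constant in the centroid inequality is determined only asymptotically.
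\end{abstract}

\maketitle

\section{Introduction}
We work in the Euclidean plane, with inner product $\langle\cdot,\cdot\rangle$ and determinant $[x,y]=x_1y_2-x_2y_1$. By a \emph{convex body} we mean a compact convex set having interior points. The area of $K$ is $V(K)$, and its support function is $h_K(x)=\max_{y\in K}\langle x,y\rangle$. We call $K$ \emph{centered} if its centroid is the origin. An \emph{affinely regular} polygon is the image of a regular polygon under an invertible affine map.

The centroid body $\Gamma K$ is defined by
\[h_{\Gamma K}(x)=\frac1{V(K)}\int_K|\langle x,y\rangle|\,dy,\]
and the ratio
\[\mathcal R(K):=\frac{V(\Gamma K)}{V(K)}\]
is invariant under $GL(2)$. If $X,Y$ are independent and uniformly distributed in $K$, then the triangle with vertices $0,X,Y$ has expected area $\frac14\mathcal R(K)V(K)$. The planar case of the inequality of Busemann \cite{Bu} and Petty \cite{P} reads
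\begin{equation}\label{e: BP}
\mathcal R(K)\geq\left(\frac4{3\pi}\right)^2,
\end{equation}
and centered ellipses are the only extremal bodies. For upper bounds on $\mathcal R$ we refer to Bisztriczky and B\"or\"oczky \cite{BB}.

Each isoperimetric inequality in the plane raises the question of which $N$-gon is extremal. Steiner symmetrization, which proves (\ref{e: BP}), handles triangles and quadrilaterals, but in general it creates new vertices. Other methods have shown that regular polygons are extremal for the logarithmic capacity (Solynin and Zalgaller \cite{SZ}) and for the torsional rigidity (Bogosel, Bucur and Fragal\`a \cite{BBF2}). Among affine invariants, Meyer and Reisner \cite{MR} proved that affinely regular polygons maximize the volume product; see also \cite{AFZ,BM}, and \cite{GL} for other area functionals.

The functional $\mathcal R$ is nonlocal: it is a normalized double integral over $K\times K$ with kernel $|[x,y]|$. For radial kernels, Bonacini, Cristoferi and Topaloglu \cite{BCT} treated triangles and quadrilaterals. Bogosel, Bucur and Fragal\`a \cite{BBF1} showed that regular $N$-gons are optimal for the kernels $|x-y|^2$ and $|x-y|^4$, and that they are not optimal for high powers of $|x-y|$ when $N\geq6$ is even. To our knowledge, the minimum of $\mathcal R$ over $N$-gons has not been found beyond the cases covered by symmetrization.

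For $N\geq3$, put
\[\gamma_N:=\frac1{N^2}\left(\frac1{\sin^2(\pi/N)}-\frac13\right).\]
Our first theorem solves the problem for every even $N$.

\begin{thmA}
Let $N\geq4$ be even, and let $K$ be a convex polygon with at most $N$ vertices. Then
\[\frac{V(\Gamma K)}{V(K)}\geq\frac{16}{9}\gamma_N.\]
Equality holds if and only if $K$ is a centered affinely regular $N$-gon.
\end{thmA}

The constant is $5/27$ for $N=4$ and $44/243$ for $N=6$. Corollary \ref{cor: norms} restates the theorem as a sharp bound for the mean distance from a point to the points of a polygon in an arbitrary normed plane.

Our second theorem is sharp for both parities of $N$.

\begin{thmB}
Let $N\geq3$, let $K$ be a centered convex polygon with at most $N$ vertices, and let $L$ be a convex body. Then
\[\int_Kh_L(x)\,dx\geq\frac23\,\gamma_N^{1/2}\,V(K)^{3/2}V(L)^{1/2}.\]
Equality holds if and only if $K$ is an affinely regular $N$-gon and $L$ is homothetic to the body $Z_K$ whose curvature function is the cube of the radial function of $K$. Consequently, $\mathcal R(K)\geq\frac{16}9\gamma_N$.
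\end{thmB}

We do not obtain the exact minimum of $\mathcal R$ for odd $N\geq5$. Remark \ref{rem: odd} explains what the two theorems give in that case.

Theorem B rests on the relation between centroid bodies and curvature images, combined with Minkowski's inequality as in the work of Lutwak \cite{L}. The support function of $Z_K$ is a quadratic polynomial along each side of $K$. The first variation conditions therefore reduce to a three-term recurrence for the vertices, much as they do for the volume product in \cite{AFZ}.

Most of the work in Theorem A goes into removing the assumption on the centroid. The centroid body of $K$ defines a norm, and we look for the polygon which best fits the unit ball of this norm, with respect to a weighted symmetric difference. We prove that for even $N$ every best polygon is origin-symmetric. This is an analogue of Dowker's theorem \cite{D} on inscribed and circumscribed polygons. It follows from a twist property of best-fitting sides and from the exchange argument of Aubry--Mather theory (see Bangert \cite{Ba}).

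Section \ref{sec: background} collects the facts from convex geometry that we need. Theorem B is proved in Section \ref{sec: centered}. Section \ref{sec: sides} establishes the twist property. In Section \ref{sec: symmetry} we prove the symmetry of best-fitting polygons, and then Theorem A.

\section{Background and notation}\label{sec: background}
The classical results quoted here can be found in \cite{Sch}. Write $e_\theta=(\cos\theta,\sin\theta)$. A positively homogeneous function on $\mathbb R^2$ is evaluated at $e_\theta$ whenever it is differentiated or integrated with respect to $\theta$.

The mixed area $V(L,M)$ is defined by $V(L+tM)=V(L)+2tV(L,M)+t^2V(M)$ for $t\geq0$. If $h_L$ is of class $\mathcal C^2$ on the circle, then $h_L''+h_L$ is called the curvature function of $L$, and
\[V(L,M)=\frac12\int_0^{2\pi}h_M\,(h_L''+h_L)\,d\theta.\]
Minkowski's inequality for convex bodies $L,M$ states that
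\begin{equation}\label{e: Minkowski}
V(L,M)^2\geq V(L)V(M),
\end{equation}
with equality exactly when they are homothetic. If $L$ is origin-symmetric and $L^\ast=\{h_L\leq1\}$ is its polar body, then the Blaschke--Santal\'o inequality states that
\begin{equation}\label{e: BS}
V(L)V(L^\ast)\leq\pi^2.
\end{equation}

For a convex body $K$, let $W_K$ be the rotation of $V(K)\Gamma K$ through a right angle, so that
\[h_{W_K}(x)=\int_K|[x,y]|\,dy.\]
The segment with support function $|[\cdot,y]|$ has mixed area $h_L(y)+h_L(-y)$ with $L$. By linearity of the mixed area,
\begin{equation}\label{e: mixed W}
V(W_K,L)=2\int_Kh_L\,dx\qquad\mbox{whenever }L=-L.
\end{equation}
In particular,
\begin{equation}\label{e: R}
\mathcal R(K)=\frac{V(W_K)}{V(K)^3}=\frac2{V(K)^3}\int_K\int_K|[x,y]|\,dx\,dy.
\end{equation}

Suppose that the origin is an interior point of $K$, and let $\rho_K(\theta)=\max\{r:re_\theta\in K\}$ be the radial function. Then $h_{W_K}(e_\theta)=\frac13\int_0^{2\pi}|\sin(\theta-s)|\rho_K^3(s)\,ds$, and hence
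\begin{equation}\label{e: curvature W}
(h_{W_K}''+h_{W_K})(\theta)=\frac23\left(\rho_K^3(\theta)+\rho_K^3(\theta+\pi)\right)>0.
\end{equation}
Thus $h_{W_K}$ is a norm, it is $\mathcal C^2$ away from the origin, and it is strictly convex on every line that misses the origin.

If $K$ is centered, then $\int_0^{2\pi}\rho_K^3e_\theta\,d\theta=0$. So there is a convex body $Z_K$, unique up to translation, with
\[h_{Z_K}''+h_{Z_K}=\rho_K^3.\]
It is a dilate of Petty's curvature image of the polar body of $K$. In polar coordinates we find, for every convex body $L$,
\begin{equation}\label{e: mixed Z}
V(Z_K,L)=\frac32\int_Kh_L\,dx.
\end{equation}
Together with (\ref{e: Minkowski}), this gives
\begin{equation}\label{e: variational}
V(Z_K)=\min_L\frac{9}{4V(L)}\left(\int_Kh_L\,dx\right)^2,
\end{equation}
where the minimum is attained exactly at the homothets of $Z_K$. It follows that $V(Z_K)/V(K)^3$ is invariant under $GL(2)$. If $\rho_K^3=\sum_k a_ke^{ik\theta}$, then
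\begin{equation}\label{e: Fourier}
V(Z_K)=\pi\sum_{k\neq\pm1}\frac{|a_k|^2}{1-k^2},
\end{equation}
so $V(Z_K)$ depends continuously on $K$.

By (\ref{e: curvature W}), $W_K=\frac23(Z_K+(-Z_K))$, which is the planar form of an identity of Lutwak \cite{L}. Applying (\ref{e: Minkowski}) to $Z_K$ and $-Z_K$, we get for centered $K$
\begin{equation}\label{e: R and Z}
\mathcal R(K)\geq\frac{16}9\,\frac{V(Z_K)}{V(K)^3},
\end{equation}
with equality if and only if $K=-K$.

Finally, with $x=\pi/N$ we have
\begin{equation}\label{e: gamma}
\pi^2\gamma_N=\frac{x^2}{\sin^2x}-\frac{x^2}3=1+\frac{x^4}{15}+\frac{2x^6}{189}+\cdots.
\end{equation}
The Taylor coefficients of $x^2/\sin^2x$ are non-negative, so $\gamma_N$ is strictly decreasing in $N$.

\section{Centered polygons}\label{sec: centered}
Let $K$ be a centered convex polygon with exactly $M$ vertices $x_i$, $i\in\mathbb Z/M\mathbb Z$, in counter-clockwise order. Put
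\[A_i=[x_i,x_{i+1}]>0,\qquad x_i(t)=(1-t)x_i+tx_{i+1}\quad(0\leq t\leq1).\]
Let $U$ be the support function of any translate of $Z_K$, and let $u_i(t)=U(x_i(t))$. At $x=re_\theta$, homogeneity gives
\[D^2U(x)(v,v)=(U''+U)(\theta)\,\frac{[x,v]^2}{r^3}.\]
On $\partial K$ we have $U''+U=r^3$. Therefore
\begin{equation}\label{e: quadratic}
u_i''=A_i^2.
\end{equation}

\begin{lemma}\label{lem: regular}
Suppose that $A_i$ and $U(x_i)$ do not depend on $i$. Then $K$ is affinely regular, and $V(Z_K)=\gamma_MV(K)^3$.
\end{lemma}
\begin{proof}
Write $A_i=A$ and $U(x_i)=b$. By (\ref{e: quadratic}), $u_i(t)=b+\frac12A^2(t^2-t)$. Differentiating at the endpoints, we obtain
\[\langle\nabla U(x_i),x_{i\pm1}-x_i\rangle=-\frac{A^2}2.\]
Since $[x_i,x_{i+1}+x_{i-1}]=0$, we may write $x_{i+1}+x_{i-1}=\kappa_ix_i$. Euler's relation now yields $(2-\kappa_i)b=A^2$. Hence $\kappa_i=\kappa$ does not depend on $i$.

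Let $T$ be the linear map with $Tx_0=x_1$ and $Tx_1=x_2$. The recurrence implies that $Tx_i=x_{i+1}$ for all $i$. Thus $T^M$ is the identity, $\det T=1$, and $\operatorname{tr}T=\kappa$. With respect to a $T$-invariant inner product, $T$ is a rotation taking each vertex to the next one. So $K$ is affinely regular, $\kappa=2\cos(2\pi/M)$, and $b=A^2/(4\sin^2(\pi/M))$.

Using (\ref{e: mixed Z}) and $V(K)=MA/2$, we conclude that
\[V(Z_K)=\frac32\int_KU\,dx=\frac12\sum_iA\int_0^1u_i\,dt=V(K)\left(b-\frac{A^2}{12}\right)=\gamma_MV(K)^3.\qedhere\]
\end{proof}

\begin{proposition}\label{prop: Z}
If $K$ is a centered convex polygon with at most $N$ vertices, then $V(Z_K)\geq\gamma_NV(K)^3$. Equality holds if and only if $K$ is an affinely regular $N$-gon.
\end{proposition}
\begin{proof}
If $K$ is a regular $N$-gon, then the centered translate of $Z_K$ has the rotational symmetry of $K$. Lemma \ref{lem: regular} applies and gives equality. By linear invariance, equality holds for all centered affinely regular $N$-gons.

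By John's theorem, every centered convex body has a linear image which contains a disk of radius $1$ and lies in a disk of radius $2$. Blaschke's selection theorem then shows that $V(Z_K)/V(K)^3$ attains its minimum over centered polygons with at most $N$ vertices. Let $K$ be a minimizer, and let $M\leq N$ be its number of vertices. For every centered convex $M$-gon $K'$ with $V(K')=V(K)$, (\ref{e: mixed Z}) and (\ref{e: Minkowski}) give
\[\frac32\int_{K'}h_{Z_K}\,dx\geq V(Z_{K'})^{1/2}V(Z_K)^{1/2}\geq V(Z_K)=\frac32\int_Kh_{Z_K}\,dx.\]
So $K$ minimizes $\int_{K'}h_{Z_K}\,dx$ when $V(K')$ and $\int_{K'}x\,dx$ are prescribed. These are $\mathcal C^1$ functions of the vertices. Dilations and translations of $K$ show that the three constraints have independent differentials. Hence there are $\lambda\in\mathbb R$ and $a\in\mathbb R^2$ such that $K$ is a critical point of
\[K'\mapsto\int_{K'}(U-\lambda)\,dx,\qquad U:=h_{Z_K}+\langle a,\cdot\rangle=h_{Z_K+a}.\]

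If the vertices move with velocities $v_i$, the derivative of this integral is
\[\sum_i\int_0^1(u_i(t)-\lambda)\,\big[(1-t)v_i+tv_{i+1},\,x_{i+1}-x_i\big]\,dt.\]
Move a single vertex in the direction of one of its two sides. Only the other side contributes, and we find that each $u_i-\lambda$ is orthogonal to $t$ and to $1-t$ in $L^2(0,1)$. In view of (\ref{e: quadratic}),
\[u_i(t)=\lambda+\frac{A_i^2}2\left(t^2-t+\frac16\right).\]
Therefore $U(x_i)=\lambda+A_i^2/12=U(x_{i+1})$ for every $i$, and both $U(x_i)$ and $A_i$ are independent of $i$. By Lemma \ref{lem: regular}, $K$ is affinely regular and the minimum equals $\gamma_M$. Since the minimum is at most $\gamma_N$, the strict monotonicity of $\gamma_N$ forces $M=N$.
\end{proof}

\subsection{Proof of Theorem B}
The inequality and its equality case follow from (\ref{e: variational}) and Proposition \ref{prop: Z}; the integral is positive by (\ref{e: mixed Z}). The bound for $\mathcal R(K)$ follows from (\ref{e: R and Z}).\qed

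\section{Basic properties of best-fitting sides}\label{sec: sides}
In this section, $U$ is a norm on $\mathbb R^2$ which is $\mathcal C^1$ away from the origin and strictly convex on every line missing the origin. Let $D=\{U\leq1\}$. The \emph{excess} of a bounded measurable set $P$ is
\begin{equation}\label{e: excess}
\mathcal E(P):=\int_{P\triangle D}|U-1|\,dx=\int_P(U-1)\,dx+\frac{V(D)}3.
\end{equation}
The second equality holds because $\int_DU\,dx=\frac23V(D)$.

Let $0<\beta-\alpha<\pi$. A \emph{side} over $[\alpha,\beta]$ is a linear function $f$ with $f(e_\theta)>0$ for all $\theta\in[\alpha,\beta]$. The line $\{f=1\}$ cuts a triangle from the sector $\{re_\theta:r\geq0,\ \alpha\leq\theta\leq\beta\}$. The part of the excess of this triangle that lies in the sector is
\[E(f;\alpha,\beta)=\int_\alpha^\beta\Phi\left(\frac Uf\right)\frac{d\theta}{U^2},\qquad\Phi(u):=\frac{(u-1)^2(2u+1)}6.\]
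Note that $\Phi'(u)=u(u-1)$. Define
\[c(\alpha,\beta)=\inf_fE(f;\alpha,\beta),\qquad c(\alpha,\alpha)=0,\]
and call a side \emph{optimal} if it attains the infimum. Restricting a side to a subinterval shows that $c$ is monotone under inclusion of intervals.

\begin{lemma}\label{lem: existence}
Optimal sides exist. The function $c$ is continuous on $\{0\leq\beta-\alpha<\pi\}$ and locally Lipschitz on $\{0<\beta-\alpha<\pi\}$. At each point of the latter set where $\partial_\beta c$ exists, every optimal side $f$ satisfies
\begin{equation}\label{e: derivative}
\partial_\beta c(\alpha,\beta)=\Phi\left(\frac{U(e_\beta)}{f(e_\beta)}\right)\frac1{U(e_\beta)^2}.
\end{equation}
\end{lemma}
\begin{proof}
The chord of $D$ over $[\alpha,\beta]$ is a side with $0<U/f\leq1$. Hence
\begin{equation}\label{e: chord}
c(\alpha,\beta)<\int_\alpha^\beta\Phi(0)\,\frac{d\theta}{U^2}.
\end{equation}
This gives continuity at $\beta=\alpha$.

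Let $(\alpha_k,\beta_k)\to(\alpha,\beta)$ with $0<\beta-\alpha<\pi$, and let $f_k$ be sides over $[\alpha_k,\beta_k]$ with $E(f_k;\alpha_k,\beta_k)-c(\alpha_k,\beta_k)\to0$. Comparison with a fixed side gives $\limsup E(f_k;\alpha_k,\beta_k)\leq c(\alpha,\beta)$. If $\{f_k\}$ were unbounded, a subsequence would tend to $\infty$ pointwise on $(\alpha,\beta)$, and Fatou's lemma would contradict (\ref{e: chord}). A limit point $f$ of $\{f_k\}$ cannot vanish at $e_\alpha$ or at $e_\beta$, since otherwise $\int_\alpha^\beta f^{-3}d\theta=\infty$ and Fatou's lemma again gives a contradiction. Thus every limit point is an optimal side over $[\alpha,\beta]$.

This proves existence. It also shows that, near $(\alpha,\beta)$, the function $c$ is the minimum of $E(f;\cdot,\cdot)$ over a compact family of linear functions which are positive on a neighborhood of $[\alpha,\beta]$. So $c$ is locally Lipschitz. Finally, $E(f;\alpha,\cdot)$ touches $c(\alpha,\cdot)$ from above at $\beta$ when $f$ is optimal, and (\ref{e: derivative}) follows.
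\end{proof}

Given a side $f$ over $[\alpha,\beta]$, we write
\begin{equation}\label{e: param}
x(t)=(1-t)\frac{e_\alpha}{f(e_\alpha)}+t\frac{e_\beta}{f(e_\beta)},\qquad u(t)=U(x(t))\qquad(0\leq t\leq1).
\end{equation}
Along this segment, $f^{-2}d\theta$ is a constant multiple of $dt$.

\begin{lemma}\label{lem: optimal}
Let $f$ be an optimal side.
\begin{enumerate}
\item The function $u-1$ is orthogonal to all affine functions in $L^2(0,1)$.
\item We have $u(0)>1$, $u(1)>1$, and $u'(0)<0<u'(1)$.
\item For $0<\tau<1$, we have $\int_\tau^1(t-\tau)(u(t)-1)\,dt>0$.
\item With $u_0=\min u$, we have $c(\alpha,\beta)\geq\frac16(1-u_0)^3V(D)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Varying $f$ in the direction of a linear function $\ell$ gives
\begin{equation}\label{e: EL}
\int_\alpha^\beta\left(\frac Uf-1\right)\frac{\ell}{f^3}\,d\theta=0,
\end{equation}
that is, $\int_0^1(u(t)-1)\ell(x(t))\,dt=0$. Every affine function of $t$ has the form $\ell(x(t))$, so (1) holds.

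By (1), $u-1$ changes sign at least twice. Since $u$ is strictly convex, there are $0<t_1<t_2<1$ such that $u<1$ on $(t_1,t_2)$ and $u>1$ outside $[t_1,t_2]$. This gives (2).

Subtract from the convex function $\max\{t-\tau,0\}$ the affine function agreeing with it at $t_1$ and $t_2$. The difference is not identically zero, and its product with $u-1$ is non-negative. So (3) follows from (1).

For (4), observe that $u_0$ is the minimum of $U$ on the whole line $\{f=1\}$, so that $\max_Df=1/u_0$. By (2), the cap $D\cap\{f\geq1\}$ lies in the sector over $[\alpha,\beta]$. Therefore
\[c(\alpha,\beta)\geq\int_{D\cap\{f\geq1\}}(1-U)\,dx=\int_{u_0}^1V(sD\cap\{f\geq1\})\,ds.\]
The set $sD\cap\{f\geq0\}$ has area $s^2V(D)/2$. Contract it with ratio $1-u_0/s$ towards the point of $sD$ at which $f=s/u_0$. The image lies in $sD\cap\{f\geq1\}$. Hence the last integrand is at least $(s-u_0)^2V(D)/2$, and (4) follows.
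\end{proof}

We call an interval $[\alpha,\beta]$ \emph{short} if
\[0\leq\beta-\alpha<\pi\quad\mbox{and}\quad c(\alpha,\beta)<\frac{V(D)}{384}.\]
Subintervals of short intervals are short.

\begin{corollary}\label{cor: short}
An optimal side over a short interval satisfies $u>3/4$. The lengths of short intervals are bounded away from $\pi$.
\end{corollary}
\begin{proof}
The first claim follows from Lemma \ref{lem: optimal}(4). It implies that such a side satisfies $|f|\leq\frac43U$ on $\mathbb R^2$. Suppose that short intervals converge to $[\alpha,\alpha+\pi]$. A subsequence of their optimal sides converges to a linear function which is non-negative on $[\alpha,\alpha+\pi]$, and hence vanishes at $e_\alpha$. By Fatou's lemma the corresponding values of $c$ tend to $\infty$, a contradiction.
\end{proof}

The next lemma is the twist property: when the interval is lengthened at one end, the opposite endpoint of the optimal side moves outwards. The count of sign changes in its proof is the cut criterion of Karlin and Novikoff \cite{KN}.

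\begin{lemma}\label{lem: twist}
Let $[\alpha,\beta]$ be short, let $f$ be optimal over $[\alpha,\beta]$, and let $\alpha<\sigma<\beta$. If $g$ is optimal over $[\sigma,\beta]$, then $g(e_\beta)>f(e_\beta)$. If $g$ is optimal over $[\alpha,\sigma]$, then $g(e_\alpha)>f(e_\alpha)$.
\end{lemma}
\begin{proof}
The two statements are mirror images, so we prove the first. Use the notation (\ref{e: param}) for $f$, and let $\tau\in(0,1)$ be the parameter at which $x(\tau)$ has direction $e_\sigma$. The function $q(t)=g(x(t))$ is affine and positive on $[\tau,1]$. We must show that $q(1)>1$. Written in the variable $t$, equation (\ref{e: EL}) for $g$ says that
\begin{equation}\label{e: EL g}
\int_\tau^1(u-q)\,q^{-4}\,\ell\,dt=0\qquad\mbox{for every affine function }\ell(t).
\end{equation}

We first show that $q'>0$. Suppose that $q'\leq0$. Let $w=0$ on $[0,\tau)$ and $w=q^{-4}$ on $[\tau,1]$. Then $w$ is non-decreasing and not constant, so
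\[m:=\int_0^1tw\,dt\Big/\int_0^1w\,dt\in\left(\tfrac12,1\right).\]
Define
\[k(t)=w(t)(t-m),\qquad k_0(t)=b\left(t-\tfrac12\right),\qquad b:=12\int_0^1w(t)(t-m)^2dt>0.\]
Both $k$ and $k_0$ have integral $0$ and first moment $b/12$. Thus $k-k_0$ is orthogonal to the affine functions.

On each of the intervals $[0,\frac12)$ and $(m,1]$, the quotient
\[\frac{k(t)}{k_0(t)}=\frac{w(t)}b\cdot\frac{t-m}{t-\frac12}\]
is non-negative and non-decreasing. Moreover, $k_0<0$ on the first interval, $k_0>0$ on the second, and $k\leq0\leq k_0$ on $[\frac12,m]$. So there are $0\leq s_1\leq\frac12<m\leq s_2\leq1$ such that $k-k_0\leq0$ on $(s_1,s_2)$ and $k-k_0\geq0$ outside $[s_1,s_2]$. Also $k\neq k_0$ almost everywhere on $[0,\tau)$. Subtracting from the strictly convex function $u$ its affine interpolant at $s_1,s_2$, we get
\[\int_0^1u\,(k-k_0)\,dt>0.\]
However, $\int_0^1uk_0\,dt=0$ by Lemma \ref{lem: optimal}(1), while (\ref{e: EL g}) gives
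\[\int_0^1uk\,dt=\int_0^1qk\,dt=\frac{b\,q'}{12}\leq0.\]
This contradiction shows that $q'>0$.

Now suppose that $q(1)\leq1$. Then $0<q\leq1$ on $[\tau,1]$. By Corollary \ref{cor: short}, for $0<s\leq1$ we have
\[\frac{\partial}{\partial s}\,\frac{u-s}{s^4}=\frac{3s-4u}{s^5}<0.\]
Hence $(u-q)q^{-4}\geq u-1$ on $[\tau,1]$. Taking $\ell=t-\tau$ in (\ref{e: EL g}), we contradict Lemma \ref{lem: optimal}(3).
\end{proof}

\begin{corollary}\label{cor: exchange}
If $[\alpha,\beta]$ is short and $\alpha<\alpha'\leq\beta'<\beta$, then
\[c(\alpha,\beta')+c(\alpha',\beta)<c(\alpha,\beta)+c(\alpha',\beta').\]
\end{corollary}
\begin{proof}
The function $s\mapsto c(\alpha,s)-c(\alpha',s)$ is continuous on $[\alpha',\beta]$ and locally Lipschitz on $(\alpha',\beta]$. Let $f$ and $g$ be optimal over $[\alpha,s]$ and $[\alpha',s]$, respectively. Lemmas \ref{lem: twist} and \ref{lem: optimal}(2) give $U/f>U/g>1$ at $e_s$. Since $\Phi$ is strictly increasing on $[1,\infty)$, (\ref{e: derivative}) shows that the function has positive derivative almost everywhere. Now compare its values at $\beta'$ and $\beta$.
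\end{proof}

\section{Symmetry of best-fitting polygons}\label{sec: symmetry}
We keep the assumptions of Section \ref{sec: sides} on $U$. An \emph{$N$-partition} is a sequence $\{\theta_i\}_{i\in\mathbb Z}$ with
\[0\leq\theta_{i+1}-\theta_i<\pi,\qquad\theta_{i+N}=\theta_i+2\pi.\]
Its \emph{cost} is $\sum_{i=0}^{N-1}c(\theta_i,\theta_{i+1})$. An \emph{$N$-fan} is obtained by choosing a side over each non-degenerate interval $[\theta_i,\theta_{i+1}]$, $0\leq i<N$, and taking the union of the resulting triangles. Consecutive sides are not required to meet.

The excess of a fan is the sum of the values of $E$ on its sides. So the cost of a partition is the least excess of a fan built on it. Every convex polygon with at most $N$ vertices and with the origin in its interior is an $N$-fan.

\begin{proposition}\label{prop: symmetric}
Let $N\geq4$ be even, and suppose that some $N$-fan has excess less than $V(D)/384$. Then $\mathcal E$ attains its minimum over $N$-fans, and every minimizer is an origin-symmetric convex $N$-gon.
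\end{proposition}
\begin{proof}
All intervals of a partition with cost less than $V(D)/384$ are short. By Corollary \ref{cor: short} and the continuity of $c$, a partition of least cost exists. We call such partitions \emph{minimal}. The minimizing fans are exactly those consisting of optimal sides over a minimal partition.

\emph{Step 1: Minimizing fans are convex $N$-gons.}
A minimal partition has no degenerate interval. Otherwise we could delete that interval and subdivide another one, which lowers the cost by Corollary \ref{cor: exchange} with $\alpha'=\beta'$.

Let $f$ and $g$ be any optimal sides over consecutive intervals $[\theta_{i-1},\theta_i]$ and $[\theta_i,\theta_{i+1}]$ of a minimal partition. Varying $\theta_i$ with $f,g$ fixed, we get $\Phi(U/f)=\Phi(U/g)$ at $e_{\theta_i}$. Both arguments exceed $1$ by Lemma \ref{lem: optimal}(2). Therefore
\begin{equation}\label{e: fit}
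f(e_{\theta_i})=g(e_{\theta_i}).
\end{equation}
So a minimizing fan is a star-shaped polygon, with vertices $x_i$ in the directions $e_{\theta_i}$.

By Lemma \ref{lem: optimal}(2), $\langle\nabla U(x_i),x_{i\pm1}-x_i\rangle<0$. Take the inner product of $\nabla U(x_i)$ with the identity
\[[x_i,x_{i+1}](x_{i-1}-x_i)+[x_{i-1},x_i](x_{i+1}-x_i)=-[x_i-x_{i-1},x_{i+1}-x_i]\,x_i.\]
This gives $[x_i-x_{i-1},x_{i+1}-x_i]>0$ for all $i$. The polygon is simple and turns left at each $x_i$, so it is a convex $N$-gon.

\emph{Step 2: Two minimal partitions with a common interval coincide.}
Suppose that $\theta_i=\tilde\theta_i$ and $\theta_{i+1}=\tilde\theta_{i+1}$. Fix an optimal side over the common interval. By (\ref{e: fit}), optimal sides over $[\theta_{i+1},\theta_{i+2}]$ and over $[\theta_{i+1},\tilde\theta_{i+2}]$ take the same value at $e_{\theta_{i+1}}$. Lemma \ref{lem: twist} forces $\theta_{i+2}=\tilde\theta_{i+2}$. The claim follows by induction and periodicity.

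\emph{Step 3: A minimal partition contains two opposite directions.}
Let $\{\theta_i\}$ be minimal. Since $U$ is even, $\theta_i':=\theta_{i+N/2}-\pi$ is a minimal partition too. The sequences $\min\{\theta_i,\theta_i'\}$ and $\max\{\theta_i,\theta_i'\}$ are again $N$-partitions. Put $d_i=\theta_i'-\theta_i$.

If $d_id_{i+1}\geq0$, then the $i$-th intervals of the two new partitions are the $i$-th intervals of the two old ones, in some order. If $d_id_{i+1}<0$, then one old interval lies in the interior of the other, and the new pair has strictly smaller total cost by Corollary \ref{cor: exchange}. Minimality thus implies that $d_id_{i+1}\geq0$ for all $i$. As $d_{i+N/2}=-d_i$, there is an index $j$ with $d_j=0$, that is, $\theta_{j+N/2}=\theta_j+\pi$.

\emph{Step 4: Conclusion.}
Extend each of the two blocks $\theta_j,\dots,\theta_{j+N/2}$ and $\theta_{j+N/2},\dots,\theta_{j+N}$ to an $N$-partition which is invariant under translation by $\pi$. The average of the two costs is the cost of $\{\theta_i\}$, so both partitions are minimal. By Step 2 they coincide with $\{\theta_i\}$. Hence $\theta_{i+N/2}=\theta_i+\pi$ for all $i$.

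The optimal side over each interval of $\{\theta_i\}$ is unique. Indeed, once optimal sides over the two neighboring intervals are fixed, (\ref{e: fit}) prescribes both of its endpoints. Since $U$ is even, the minimizing fan is origin-symmetric.
\end{proof}

\subsection{Proof of Theorem A}
A centered affinely regular $N$-gon with $N$ even is origin-symmetric. By Proposition \ref{prop: Z} and the equality case of (\ref{e: R and Z}), it satisfies $\mathcal R=\frac{16}9\gamma_N$. It remains to show that a convex polygon $K$ with at most $N$ vertices and
\begin{equation}\label{e: assumption}
\mathcal R(K)\leq\frac{16}9\gamma_N
\end{equation}
is a centered affinely regular $N$-gon.

\emph{The case $N\geq6$.}
Let $L$ be the dilate of $W_K$ for which $U:=h_L$ satisfies $\int_KU\,dx=\frac23V(K)$, and let $D=L^\ast$. By (\ref{e: mixed W}), $L=\frac{4V(K)}{3V(W_K)}W_K$. Hence (\ref{e: R}) and (\ref{e: assumption}) yield
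\begin{equation}\label{e: product}
V(K)V(L)=\frac{16}{9\mathcal R(K)}\geq\frac1{\gamma_N}.
\end{equation}
The Blaschke--Santal\'o inequality (\ref{e: BS}) now gives $V(K)\geq V(D)/(\pi^2\gamma_N)$. Identity (\ref{e: excess}) is valid for any norm, and $\pi^2\gamma_N\leq\pi^2\gamma_6=11\pi^2/108<1.006$. Therefore
\begin{equation}\label{e: small excess}
\mathcal E(K)=\frac{V(D)-V(K)}3\leq\frac{V(D)}3\left(1-\frac1{\pi^2\gamma_N}\right)<\frac{V(D)}{500}.
\end{equation}

The origin is an interior point of $K$. Otherwise $K$ would miss an open half-plane bounded by a line through the origin, and we would have
\[\mathcal E(K)\geq\frac12\int_D(1-U)\,dx=\frac{V(D)}6.\]
So $K$ is an $N$-fan, and by (\ref{e: curvature W}) the norm $U$ satisfies the assumptions of Section \ref{sec: sides}. In view of (\ref{e: small excess}), Proposition \ref{prop: symmetric} applies.

Let $P$ be any $N$-fan of least excess. It is an origin-symmetric convex $N$-gon, and in particular it is centered. Put $a=\gamma_NV(L)$. The minimum of $\frac23a^{1/2}v^{3/2}-v$ over $v>0$ is $-1/(3a)$. By Theorem B and (\ref{e: product}),
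\begin{align*}
\int_P(U-1)\,dx&\geq\frac23a^{1/2}V(P)^{3/2}-V(P)\\
&\geq-\frac1{3\gamma_NV(L)}\geq-\frac{V(K)}3=\int_K(U-1)\,dx.
\end{align*}
Thus $K$ itself has least excess, and we may take $P=K$. Then $K$ is origin-symmetric and equality holds in Theorem B. So $K$ is a centered affinely regular $N$-gon.

\emph{The case $N=4$.}
Here the classical symmetrization argument suffices. In any orthonormal coordinates, write $K=\{(s,y):s\in I,\ |y-m(s)|\leq l(s)\}$. The double integral in (\ref{e: R}) equals
\[\int_I\int_I\int_{-l(s)}^{l(s)}\int_{-l(s')}^{l(s')}\big|sy'-s'y+sm(s')-s'm(s)\big|\,dy'\,dy\,ds'\,ds.\]
For almost every $(s,s')$, the distribution of $sy'-s'y$ over the inner rectangle is symmetric and has positive density near $0$. So Steiner symmetrization, which replaces $m$ by $0$, strictly decreases $\mathcal R$ unless $sm(s')=s'm(s)$ identically. The exceptional case means that the midpoints of the vertical chords lie on a line through the origin, and then $\mathcal R$ is unchanged.

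Let $K$ be a quadrilateral. Symmetrization in the direction of either diagonal produces a kite, and symmetrization along the axis of that kite produces a centered rhombus. The rhombus has $\mathcal R=\frac{16}9\gamma_4$. By (\ref{e: assumption}), the first symmetrization does not decrease $\mathcal R$, whichever diagonal is used. Hence each diagonal passes through the origin and bisects the other, so $K$ is a centered parallelogram.

If $K$ is a triangle, use a median as the first diagonal. The midpoints of the chords parallel to it are not collinear. Thus $\mathcal R(K)>\frac{16}9\gamma_4$, and (\ref{e: assumption}) fails.\qed

\medskip
The following consequence is a counterpart, for first moments in a normed plane, of the moment lemma of L. Fejes T\'oth \cite{FT}.

\begin{corollary}\label{cor: norms}
Let $N\geq4$ be even, let $\|\cdot\|$ be a norm on $\mathbb R^2$ with unit ball $D$, and let $K$ be a convex polygon with at most $N$ vertices. Then, for every $z\in\mathbb R^2$,
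\[\frac1{V(K)}\int_K\|x-z\|\,dx\geq\frac23\big(\gamma_NV(K)V(D^\ast)\big)^{1/2}.\]
Equality holds if and only if $K$ is an affinely regular $N$-gon with center $z$ and $D^\ast$ is a dilate of $W_{K-z}$.
\end{corollary}
\begin{proof}
We may take $z=0$. By (\ref{e: mixed W}), (\ref{e: Minkowski}) and (\ref{e: R}),
\[2\int_K\|x\|\,dx=V(W_K,D^\ast)\geq\big(\mathcal R(K)V(K)^3V(D^\ast)\big)^{1/2}.\]
Now apply Theorem A, together with the equality case of (\ref{e: Minkowski}).
\end{proof}

\begin{remark}\label{rem: odd}
Let $N\geq5$ be odd. By Theorem A, the infimum of $\mathcal R$ over convex polygons with at most $N$ vertices lies between $\frac{16}9\gamma_{N+1}$ and $\frac{16}9\gamma_{N-1}$. By (\ref{e: gamma}), it equals
\[\left(\frac4{3\pi}\right)^2\left(1+\frac{\pi^4}{15N^4}+O(N^{-5})\right).\]
For centered polygons, Theorem B is more precise. If $K$ is a centered regular $N$-gon of circumradius $1$, then $\rho_K^3=1+O(N^{-2})$, and its Fourier coefficients vanish at frequencies not divisible by $N$. Passing from $Z_K$ to $\frac12(Z_K+(-Z_K))$ removes the odd frequencies from (\ref{e: Fourier}), which changes the area by $O(N^{-6})$. So the regular $N$-gon minimizes $\mathcal R$ among centered $N$-gons up to an error $O(N^{-6})$. Whether it is the exact minimizer for every odd $N$ remains open.
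\end{remark}

\end{document}
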